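# Tight Bounds on the Rate of 2-D Bit-Stuffing Encoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tal and Roth bounded the rate of a 2-D bit-stuffing encoder between the minimum and the maximum of a linear program. We determine exactly what these bounds achieve. As the window of the program grows, they converge to the smallest and the largest rate that the given coins can attain. For every constraint that admits bit stuffing, the supremum of the lower bound over all choices of coins is the value of a counting game, which we call the online capacity.

For each constraint in the tables of Tal and Roth, this value is the capacity. A neighbor set of radius $O(n)$ and $O(\sqrt n)$ coins bring both bounds within $O(1/n)$ of it, and both orders are optimal in the general theorem behind this estimate. For other constraints, the online capacity can be strictly smaller than the capacity.

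## I. Introduction

A bit-stuffing encoder fills an array row by row so that it satisfies a two-dimensional (2-D) constraint $\mathbb S$. Each entry is drawn from a "coin", which is selected by a fixed set of previously written neighbors. The tosses carry the data, so the rate $R$ is the entropy per entry of the output. The same rule is applied throughout the interior: the encoder does not know its position.

Bit stuffing was introduced for one-dimensional constraints in [2], and particular 2-D encoders were analyzed in [3]–[5]. The main theorem of Tal and Roth [1] treats a general encoder. It states that
$$\mathrm{lp}_{\min}\le R\le \mathrm{lp}_{\max},$$
where the outer terms are the extreme values of a linear program on a finite window. In particular, $\mathrm{lp}_{\min}\le\mathsf{cap}(\mathbb S)$. The theorem does not say whether the bounds are tight, or how close to capacity they can be brought. We answer both questions.

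- As the window grows, the bounds converge to the extreme attainable rates (Theorem 1).
- The supremum of $\mathrm{lp}_{\min}$ is an explicit game value $\mathsf{ocap}(\mathbb S)$ (Theorem 3). No finite-type or mixing hypothesis is needed.
- For all constraints tabulated in [1], both bounds come within $O(1/n)$ of capacity, using radius $O(n)$ and $O(\sqrt n)$ coins (Theorem 4 and Corollary 8).
- The equality $\mathsf{ocap}=\mathsf{cap}$ fails in general (Proposition 9), and neither order in Theorem 4 can be improved (Theorem 10).

These results are asymptotic; we do not compute new digits of any capacity.

Capacity can be approached by schemes that fix tiles or strips in advance, as in Sharov and Roth [6] and Duda [7]. Such schemes use the position in the array. Gamarnik and Katz [8] and Marcus and Pavlov [9] express capacity through conditional probabilities given the raster past, under spatial mixing hypotheses. Our encoder needs neither position nor mixing, because it reads a tiling off the data that it has already written.

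Several ingredients are borrowed. Theorem 1 uses the averaging idea of [4] and [1], together with a compactness argument like that of Cho and Sun [10]. The game is a finite-horizon entropy game in the sense of Asarin et al. [11]. The tiling adapts winnowing [12] and the random partitions of [13].

We keep the running example of [1]: the kings constraint, in which no two 1's are adjacent along a row, column, or diagonal.

Sections II and III fix the model, and Section IV proves that the linear program is asymptotically exact. Section V introduces the online capacity, and Section VI constructs the encoder. Section VII turns to capacity, and Section VIII proves optimality.

## II. Notation

Logarithms are to base 2. In a cell $(i,j)$, the row index $i$ grows downward.

**Constraint:** A constraint is a non-empty, closed, shift-invariant set $\mathbb S\subseteq\Sigma^{\mathbb Z^2}$, with $\Sigma$ finite. The restriction of $a$ to $U$ is $a[U]$. The members of $\mathbb S[U]=\{a[U]:a\in\mathbb S\}$ are called *admissible*.

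**Parallelogram and rectangle:** Let
$$\mathsf B^{(t)}_{r,s}=\{(i,j):0\le i<r,\ 0\le ti+j<s\},\qquad \mathsf B_{M,N}=\mathsf B^{(0)}_{M,N},$$
and $\mathbb S_{M,N}=\mathbb S[\mathsf B_{M,N}]$.

**Capacity:** $\mathsf{cap}(\mathbb S)$ is the limit of $\log|\mathbb S_{M,N}|/(MN)$. By subadditivity, it is also the infimum.

**Raster order:** We write $\prec$ for the lexicographic order, and set $\mathsf T=\{x:x\prec 0\}$ and $\Phi_m=\mathsf T\cap[-m,m]^2$.

**Context and boundary:** For finite $\Psi\subset\mathsf T$, the context of $x$ is $\tau_x(a,\Psi)=(a_{x+z})_{z\in\Psi}$. The *interior* of $U$ is $\{x\in U:x+\Psi\subseteq U\}$. The rest of $U$ is its *boundary*.

## III. Bit stuffer definitions

A symbol $w$ is *safe* after $\varphi\in\mathbb S[\Psi]$ if, for every $a\in\mathbb S$ with $a[\Psi]=\varphi$, some $a'\in\mathbb S$ has $a'[\mathsf T]=a[\mathsf T]$ and $a'_0=w$. The set of these symbols is $\mathsf{Safe}(\varphi)$.

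A *rule* is a pair $(\Psi,\mu)$ in which each $\mu(\cdot|\varphi)$ is a distribution on $\mathsf{Safe}(\varphi)$. The distinct distributions $\mu(\cdot|\varphi)$ are its *coins*. A rule has *radius* $m$ if $\Psi\subseteq\Phi_m$.

An *encoder* for the rule fills each $\mathsf B_{M,N}$ in raster order. An interior entry $x$ is drawn from $\mu(\cdot|\tau_x(A,\Psi))$. A boundary entry is chosen in any way, possibly random and dependent on earlier entries, that keeps the partial array admissible. The rate of the output $A$ is
$$R=\liminf_{M,N\to\infty}H(A)/(MN).$$
This includes the *preset* boundaries of [1], which are drawn in advance.

Safety replaces the requirement in [1] that every preset boundary give a valid array. Read literally, that requirement excludes even the kings encoder of [1], which can write a 1 just before a preset 1 in the last column.

The constraints considered in [1] fall into two families.

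- **Constraints with a blank.** These are defined by finitely many forbidden patterns, none of which contains a certain symbol, the *blank*. Examples are the kings, $(d,\infty)$-RLL, and $(0,k)$-RLL constraints. Take $m\ge1$ at least the diameter of each pattern. A symbol that completes no forbidden pattern is safe, since we can continue with blanks.
- **No isolated bits (n.i.b.).** No bit may differ from all four of its neighbors. Take $m=2$. A bit that does not isolate the bit above it is safe, since every later entry can copy the entry above it.

In the running example, $\Psi=\{(0,-2),(0,-1),(-1,-1),(-1,0),(-1,1)\}$. A 1 may be written only when the last four of these entries are 0. Its probability is $p=0.312231$ if the first entry is 1, and $p'=0.258132$ otherwise.

## IV. Linear program

Fix a rule. We say that $t\ge0$ *fits* $\Psi$ if $ti+j\le0$ for all $(i,j)\in\Psi$. A *window* is a translate $\Lambda$ of $\mathsf B^{(t)}_{r,s}$, with $t$ fitting, whose interior $\Omega$ is non-empty. Its boundary is denoted by $\Gamma$. A random array $Y\in\mathbb S[\Lambda]$ is *feasible* if the following hold.

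**(F1)** With $\pi$ the law of $Y[\Gamma]$,
$$\Pr(Y=y)=\pi(y[\Gamma])\prod_{x\in\Omega}\mu(y_x|\tau_x(y,\Psi)).$$

**(F2)** $Y[U]$ and $Y[U+v]$ have the same law, up to the shift, whenever both sets lie in $\Lambda$.

These are linear requirements on $\pi$. The objective
$$h(Y)=\mathbb E\,H\big(\mu(\cdot|\tau_x(Y,\Psi))\big)$$
is linear as well, and by (F2) it does not depend on $x\in\Omega$. Its extreme values are $\mathrm{lp}_{\min}$ and $\mathrm{lp}_{\max}$.

In the coordinates $(i,ti+j)$, the window is a rectangle, and each entry depends only on entries weakly above it and weakly to its left. Hence **(F1) is inherited by every sub-window**: all cells outside the quadrant spanned by the interior of the sub-window can be generated first.

It follows that (F2) needs to be imposed only for the two unit shifts in these coordinates, and only on boundaries. This is the form of the program in [1]. We use only fitting $t$, as in the worked example of [1]. For other $t$, the set $\Gamma$ has a right edge that depends on the interior, and an encoder's output need not satisfy (F1).

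**Theorem 1.** *The rates of the encoders for a given rule form a closed interval $[h_-,h_+]$. Every window satisfies $\mathrm{lp}_{\min}\le h_-$ and $h_+\le\mathrm{lp}_{\max}$. For every fitting $t$,*
$$\lim_{r,s\to\infty}\mathrm{lp}_{\min}=h_-,\qquad \lim_{r,s\to\infty}\mathrm{lp}_{\max}=h_+ .$$
*If $t=0$ fits, then every rate in the interval is attained with a preset boundary.*

Let $\mathcal M$ be the set of laws of stationary fields $X\in\mathbb S$ such that, given $X[\mathsf T]$, the entry $X_0$ has law $\mu(\cdot|X[\Psi])$. This set is convex and compact, and $h$ is continuous and affine on it. The proof of the theorem rests on one lemma.

**Lemma 2.** *If $X$ has its law in $\mathcal M$, then $X[\Lambda]$ is feasible for every window $\Lambda$.*

*Proof.* Only (F1) needs proof. Take a larger window $\Lambda_k$, with boundary $\Gamma_k$, whose interior $\Omega_k$ is a $k\times k$ grid of translates of $\Omega$. The boundary belonging to each translate lies in $\Gamma_k$ and in earlier translates. Thus
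$$H(X[\Omega_k]\mid X[\Gamma_k])\le k^2H(X[\Omega]\mid X[\Gamma]).$$
The chain rule in raster order gives $H(X[\Lambda_k])\ge k^2|\Omega|h(X)$. Since $|\Gamma_k|=O(k)$, letting $k\to\infty$ yields $H(X[\Omega]\mid X[\Gamma])\ge|\Omega|h(X)$.

The relative entropy of the left side of (F1) with respect to the right side equals $|\Omega|h(X)-H(X[\Omega]\mid X[\Gamma])$. It is therefore at most zero, so the two sides agree. ∎

*Proof of Theorem 1.* For the output $A$ of any encoder, the chain rule gives
$$H(A)=\sum_{x\text{ interior}}\mathbb E\,H\big(\mu(\cdot|\tau_x(A,\Psi))\big)+O(M+N).$$
Extend $A$ to a member of $\mathbb S$, and move a uniformly random cell of $\mathsf B_{M,N}$ to the origin. Every weak limit point as $M,N\to\infty$ is stationary. It also has the required conditional law, because for each finite conditioning set only $O(M+N)$ cells are exceptional. Hence $\mathcal M\ne\emptyset$, and every rate belongs to the closed interval $h(\mathcal M)=:[h_-,h_+]$.

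Conversely, let $X$ have its law in $\mathcal M$. Drawing each boundary entry from its conditional law given the earlier entries produces $X[\mathsf B_{M,N}]$. This is an encoder of rate $h(X)$. If $t=0$ fits, Lemma 2 shows that its boundary can be preset.

Lemma 2 also gives $\mathrm{lp}_{\min}\le h_-$ and $h_+\le\mathrm{lp}_{\max}$. Finally, take optimal feasible arrays on centered windows with $r,s\to\infty$. Every weak limit point lies in $\mathbb S$, is stationary by (F2), and belongs to $\mathcal M$ by (F1). This proves both limits. ∎

Enlarging $\Psi$ without changing the coins leaves $\mathcal M$ unchanged. To bound $\mathrm{lp}_{\min}$ from above, it therefore suffices to exhibit one encoder of low rate with neighbor set $\Phi_m\supseteq\Psi$.

*Remark.* The window size needed in Theorem 1 cannot be computed from the rule. It is undecidable whether a one-dimensional cellular automaton with a spreading state is nilpotent [14]. Let $\mathbb S$ be unconstrained. Let the rule run such an automaton down the rows, attaching a fair bit to each non-spreading state and a 0 otherwise. If the automaton is nilpotent, then $h_+=0$. If not, compactness gives a space-time diagram avoiding the spreading state, and $h_+=1$.

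For the running example, the gap does close. Take $t=1$, and generate two feasible arrays using a common uniform random number at each interior cell. An interior disagreement at $x$ arises in one of two ways.

- One array has a 1 at $x$, and the other has a 1 at an earlier adjacent cell $z$.
- The arrays disagree at $z=x-(0,2)$, and the random number lies between $p'$ and $p$.

In either case $z$ is a disagreement, and we charge $x$ to it. Consider the array with a 0 at $z$. Among the four later neighbors of $z$, it has at most two 1's in the interior. Given the history up to $z$, it has at least one with probability at most $1-(1-p)^4$, and two with probability at most $p^2(2-p)$. The expected charge per disagreement is thus at most
$$1-(1-p)^4+p^2(2-p)+(p-p')<0.995.$$
So the expected number of disagreements is at most $200|\Gamma|$. Each affects at most five contexts, which gives $\mathrm{lp}_{\max}-\mathrm{lp}_{\min}\le1000|\Gamma|/|\Omega|\to0$.

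## V. Online capacity

Call $m\ge1$ *sufficient* if $\mathsf{Safe}(\varphi)\neq\emptyset$ for all $\varphi\in\mathbb S[\Phi_m]$. A rule exists exactly when some $m$ is sufficient.

Fix such an $m$ and an $M\times N$ rectangle $B$. Two players fill $B^+=B\cup(B+\Phi_m)$ in raster order.

- At $x\in B$, the *writer* picks a symbol from $\mathsf{Safe}(\tau_x(a,\Phi_m))$.
- At any other cell, the *opponent* picks a symbol that keeps the partial array admissible.

All positions are admissible, so a move always exists. A complete play has value 1. The value of a writer's position is the **sum** of the values of its successors, and that of an opponent's position is their **minimum**. Let $W_{M,N}=W^{(m)}_{M,N}$ be the initial value, and define
$$\mathsf{ocap}(\mathbb S)=\sup_{m\text{ sufficient}}\ \sup_{M,N}\ \frac{\log W^{(m)}_{M,N}}{MN}.$$

The next two theorems are the main results.

**Theorem 3.** *For every constraint that has at least one rule,*
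$$\sup_{\text{rules, windows}}\mathrm{lp}_{\min}\;=\;\sup_{\text{rules}}h_-\;=\;\mathsf{ocap}(\mathbb S).$$

**Theorem 4.** *Let $m$ be sufficient, and let $|\mathsf{Safe}(\varphi)|\le q$ for all $\varphi\in\mathbb S[\Phi_m]$. Suppose that $\theta>0$ and $C\ge0$ satisfy*
$$\log W_{M,N}\ge\theta MN-C(M+N)\quad\text{for all }M,N.\tag{1}$$
*Then for every large $n$ there is a rule with neighbor set $\Phi_{12n}$ and $O(n^{(q-1)/2})$ coins such that*
$$\mathrm{lp}_{\min}\ge\theta-O(1/n)$$
*on a window with $t=12n$, $r=O(n)$, and $s=O(n^2)$.*

Given a randomized strategy of the writer, the *weight* of a play is the product of the probabilities of the writer's moves.

**Lemma 5.** *Write $W=W_{M,N}$.*

1. *Every deterministic strategy of the opponent allows at least $W$ plays, and some strategy allows exactly $W$.*
2. *The writer has a strategy under which all weights are at most $1/W$. Conversely, if some strategy has all weights at most $\epsilon$, then $W\ge1/\epsilon$.*
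3. *If $B$ contains disjoint rectangles with values $W_1,W_2,\dots$, then $W\ge\prod_iW_i$.*
4. *If $W\ge2$, then every play contains a position at which the writer has at least two moves.*

*Proof.* Part 1 follows by backward induction.

For part 2, choose each move with probability equal to the new value divided by the current value. The opponent's moves never decrease the value, so the product telescopes to at most $1/W$. For the converse, the weights of the $W$ plays against an optimal opponent sum to 1.

For part 3, use the strategy of part 2 in each small rectangle, and any strategy elsewhere. A play on $B$ restricts to a play on each small rectangle, so its weight is at most $\prod_i1/W_i$.

For part 4, if all of the writer's moves along a play are forced, then the value never decreases along it. It ends at 1, so $W\le1$. ∎

By part 3, the supremum over $M,N$ in the definition of $\mathsf{ocap}$ is approached along large rectangles. Since $W_{M,N}\le|\mathbb S_{M+m,N+2m}|$, we have $\mathsf{ocap}\le\mathsf{cap}$.

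*Proof of Theorem 3, given Theorem 4.* The first equality follows from Theorem 1.

Take a rule of radius $m$, regard its neighbor set as $\Phi_m$, and let it play against the optimal opponent. The set $B^+$ is an $(M+m)\times(N+2m)$ rectangle with interior $B$, less its last $m$ cells. Fill those cells deterministically and admissibly. We obtain an encoder with at most $W_{M,N}$ outputs, so $h_-\le\mathsf{ocap}$.

If $\mathsf{ocap}=0$, we are done. Otherwise, let $0<\theta<\mathsf{ocap}$, and choose $m,M_0,N_0$ with $\log W_{M_0,N_0}\ge\theta M_0N_0$. Part 3 of Lemma 5 gives
$$\log W_{M,N}\ge\theta(MN-M_0N-N_0M).$$
Thus (1) holds. By Theorem 4 with $q=|\Sigma|$, the supremum of $\mathrm{lp}_{\min}$ is at least $\theta$. ∎

## VI. A self-synchronizing rule

We now prove Theorem 4. Implied constants depend only on $|\Sigma|,m,q,\theta,C$, and $n$ is large. The plan is to cut the array into rectangles, using earlier data, and to play the game in each rectangle. The difficulty is that these data depend on the earlier cuts.

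### A. Tiles

Let $\Delta=[-10n,-7n)\times[0,3n)$, and fix a function $f:\Sigma^\Delta\to[0,1]$, to be chosen later. Given an array $a$, we make the following definitions.

- The *patch* of a cell $z$ is $(a_{z+x})_{x\in\Delta}$. The *score* of $z$ is the value of $f$ on its patch.
- The *label* of $x$ is the cell of least score in $x+\mathsf B_{n,n}$, with ties broken by $\prec$.
- A *leader* is a cell that is the label of some cell.
- A *run* is a maximal horizontal interval of cells with the same label.
- A *tile* is a maximal stack of runs in consecutive rows with the same columns and the same label.

The tiles partition the plane into rectangles with sides at most $n$. The tile of $x$ is determined by the labels in $x+[-n,n]^2$, and hence by the scores in $x+[-n,2n)^2$. Therefore:

**(T)** The tile of $x$ is determined by $f$ and by the entries of $x+\Phi_{12n}$ that lie more than $5n$ rows above $x$.

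### B. Coins

An $M\times N$ tile is *fat* if $\log W_{M,N}\ge\theta MN/2$, and *thin* otherwise. We first define an ideal coin $\mu^*$ at $x$.

Suppose that the tile $U$ of $x$ is fat, and that the entries of $U^+$ preceding $x$ form a position of the game on $U$. Then $\mu^*$ is given by the strategy of Lemma 5, part 2. In all other cases, $\mu^*$ is uniform on $\mathsf{Safe}(\tau_x(a,\Phi_m))$. By (T), this is a rule with neighbor set $\Phi_{12n}$.

The actual coin $\mu$ is a rounding of $\mu^*$. Let $k=\lceil\sqrt n\rceil$. Round every probability, except for one largest, down to a number of the form $(j/k)^2$ with $j$ an integer. Add the remainder to the largest. This leaves $O(k^{q-1})$ coins.

A rounded probability $u$ decreases by at most $2\sqrt u/k$. The largest probability is at least $1/q$, and it increases by at most $2q/k$. Hence
$$\mu\le(1+2q^2/k)\,\mu^*,\qquad D(\mu\|\mu^*)\le\log e\sum_w\frac{(\mu(w)-\mu^*(w))^2}{\mu^*(w)}=O(1/n).\tag{2}$$

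Take $t=12n$ and a window $\Lambda$ whose interior contains $[-13n,13n]^2$. This requires only $r=O(n)$ and $s=O(n^2)$. For $y$ in the support of a feasible array and $x\in\Omega$, let
$$\iota_x=-\log\mu^*(y_x|\tau_x(y,\Phi_{12n}))\ge0.$$

**Lemma 6.** *There is a constant $c>0$ such that the following hold for every $f$ and every such $y$.*

1. *Every $M\times N$ tile $U\subseteq\Omega$ satisfies $\sum_{x\in U}\iota_x\ge\theta MN-2C(M+N)$.*
2. *Every $3n\times3n$ square $K\subseteq\Omega$ satisfies $\prod_{x\in K}\mu(y_x|\tau_x(y,\Phi_{12n}))\le2^{-cn^2}$.*

*Proof.* The array $y$ is admissible, and each interior entry is safe after its $\Phi_m$-context. So $y[B^+]$ is a play for every rectangle $B\subseteq\Omega$.

For a fat tile, the sum in part 1 is at least $\log W_{M,N}$, and (1) applies. For a thin tile, (1) gives $\theta MN/2<C(M+N)$, so the claimed bound is negative.

For part 2, use (1) to fix $n_0$ with $W_{n_0,n_0}\ge2$. The central $n\times n$ square of $K$ contains $\lfloor n/n_0\rfloor^2$ disjoint squares of side $n_0$. Every tile meeting one of them lies in $K$.

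If a small square meets only thin tiles, then by part 4 of Lemma 5 it contains a cell with $\iota_x\ge1$. Otherwise it contains a cell of a fat tile, and the average of $\iota$ over a fat tile is at least $\theta/2$. Thus
$$\sum_{x\in K}\iota_x\ge\min(1,\theta/2)\lfloor n/n_0\rfloor^2 .$$
By (2), rounding changes the bound on the product by a factor $2^{O(n^{3/2})}$. ∎

### C. Choice of the scores

**Lemma 7.** *There is a function $f$ such that, in every feasible array of the resulting rule, the origin is a leader with probability at most $18/n^2$.*

*Proof.* Whether the origin is a leader depends only on the patches of the $\nu=(2n+1)^2$ cells of $[-n,n]^2$. These patches lie in $G=[-11n,-6n)\times[-n,4n)$. Let $\Lambda_0$ be the smallest sub-window whose interior $\Omega_0$ contains $G$, and let $\Gamma_0$ be its boundary. Then $\Omega_0$ has $5n$ rows, and $|\Lambda_0|=O(n^3)$.

Let $\mathcal P$ be the set of all conditional laws of $Y[\Lambda_0]$ given $Y[\Gamma_0]=b$. Here we range over **all** functions $f$, all feasible $Y$ for the corresponding rule, and all $b$ of positive probability.

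Since (F1) is inherited, such a law is a product of coins. A coin depends on $f$ only through the tile of its cell. By (T), the tiles of all cells of $\Omega_0$ are fixed once $f$ and $b$ are given. So the law is determined by $b$ and the list of these tiles, and
$$|\mathcal P|\le|\Sigma|^{|\Lambda_0|}\,n^{4|\Omega_0|}=2^{O(n^4)}.$$

Fix $P\in\mathcal P$. Suppose that an event prescribes each entry of a $3n\times3n$ square $K\subseteq G$ as a function of earlier entries. We claim that its probability is at most $2^{-cn^2}$. Write the probability as a sum of products of coins. By Lemma 6, the factors from $K$ contribute at most $2^{-cn^2}$ to each product. The remaining products sum to at most 1, since there is no choice at the cells of $K$. This proves the claim.

In particular, each of the $\nu$ patches takes any given value with probability at most $2^{-cn^2}$. Any two of them coincide with probability at most $2^{-cn^2}$, because coincidence prescribes the later patch from earlier entries.

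Keeping $P$ fixed, now draw the values of $f$ independently and uniformly from $[0,1]$. Let $F(f)$ be the $P$-probability that the origin is a leader when scores are computed with $f$.

A leader has the least score in one of the four squares of side $\lceil n/2\rceil$ that have it as a corner. When the patches are distinct, their scores are independent and uniform. Therefore
$$\mathbb E F\le16/n^2+\nu^22^{-cn^2}\le17/n^2 .$$

Changing $f$ at one pattern $\xi$ changes $F$ by at most $c_\xi$, the expected number of the $\nu$ patches equal to $\xi$. We have $\sum_\xi c_\xi=\nu$ and $c_\xi\le\nu2^{-cn^2}$.

McDiarmid's inequality [15] states that a function of independent variables with such bounded differences satisfies $\Pr(F>\mathbb EF+\eta)\le\exp(-2\eta^2/\sum c_\xi^2)$. Hence
$$\Pr(F>18/n^2)\le\exp\big(-2n^{-4}\nu^{-2}2^{cn^2}\big)<1/|\mathcal P| .$$
So one function $f$ has $F(f)\le18/n^2$ for every $P\in\mathcal P$. The laws arising from this particular $f$ belong to $\mathcal P$, and averaging over $b$ completes the proof. ∎

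### D. Proof of Theorem 4

Take $f$ from Lemma 7, and let $Y$ be feasible. Let $p_{M,N}$ be the probability that $\mathsf B_{M,N}$ is a tile. By (F2), for each $v\in\mathsf B_{M,N}$,
$$\mathbb E[\iota_0;\ \mathsf B_{M,N}-v\text{ is a tile}]=\mathbb E[\iota_v;\ \mathsf B_{M,N}\text{ is a tile}].$$
The same identity with 1 in place of $\iota$ gives $\sum MNp_{M,N}=1$. Summing over $v,M,N$ and applying Lemma 6, we obtain
$$\mathbb E\,\iota_0\ge\theta-2C\sum_{M,N}(M+N)p_{M,N}.$$
Here $\sum Mp_{M,N}$ is the probability that the origin is in the last column of its tile. Likewise, $\sum Np_{M,N}$ is the probability that it is in the last row.

If two cells have different labels, then one of the labels lies in the symmetric difference of their two $n\times n$ squares.

- If the origin is in the last column, its label differs from that of $(0,1)$. So one of $2n$ specified cells is a leader.
- If the origin is in the last row, the labels of $(0,j)$ and $(1,j)$ differ for some $|j|\le n$. So one of $6n$ specified cells is a leader.

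By Lemma 7 and (F2), $\sum(M+N)p_{M,N}\le144/n$. Finally, (2) gives
$$h(Y)=\mathbb E\,\iota_0-\mathbb E\,D(\mu\|\mu^*)\ge\theta-O(1/n).\qquad∎$$

## VII. Bounds on capacity

**Corollary 8.** *Let $\mathbb S$ be the n.i.b. constraint, or a constraint of positive capacity with a blank. Then $\mathsf{ocap}(\mathbb S)=\mathsf{cap}(\mathbb S)$, and the rules of Theorem 4 satisfy*
$$\mathsf{cap}(\mathbb S)-O(1/n)\le\mathrm{lp}_{\min}\le R\le\mathrm{lp}_{\max}\le\mathsf{cap}(\mathbb S)+O(1/n).$$
*They can be used with a constant preset boundary. For a binary alphabet, they have $O(\sqrt n)$ coins.*

*Proof.* We show that, for some constant $d$,
$$W_{M,N}\ge|\mathbb S_{M-d,N-d}|\quad\text{for all }M,N>d.\tag{3}$$
By part 1 of Lemma 5, it suffices to find this many fillings of $B$ that the writer can produce against any opponent.

With a blank, surround an arbitrary admissible array by a blank margin of width $m$. No move of the writer completes a forbidden pattern, so $d=2m$ works.

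For n.i.b., take an admissible $(M-2)\times(N-2)$ array, and duplicate its first row, first column, and last column. The writer copies the row above $B$ into the first row of $B$, and then writes the enlarged array. No move isolates the bit above it: that bit either equals a neighbor by duplication, or has all four neighbors in the original array. So $d=2$ works.

Since $\log|\mathbb S_{M,N}|\ge MN\,\mathsf{cap}$, inequality (3) implies (1) with $\theta=\mathsf{cap}$ and $C=d\,\mathsf{cap}$. This gives the lower bound and $\mathsf{ocap}=\mathsf{cap}$.

For the upper bound, apply the chain rule to an $n\times n$ square in $\Omega$. Every feasible $Y$ satisfies
$$n^2h(Y)\le\log|\mathbb S_{n,n}|\le\log W_{n+d,n+d}\le(n+d)^2\,\mathsf{cap}.$$

An all-blank boundary clearly preserves admissibility. For n.i.b., use an all-zero boundary. A boundary entry below the first row then equals the entry above it, so no bit is ever isolated. The partial array is admissible: complete it by copying downward, and then repeat its outer rows and columns. ∎

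It is natural to hope that the lower bound reaches capacity for every constraint. This fails even for a recoding of the unconstrained ternary arrays.

**Proposition 9.** *Let the symbols be the triples $(\sigma,b,e)\in\{0,1\}^3$ with $e\le\sigma$, subject to*
$$\sigma_{i,j}=\sigma_{i,j-1}\oplus b_{i-1,j}.$$
*This constraint has a rule, and its capacity is $\log3$. However, every rule and every window give $\mathrm{lp}_{\min}\le3/2$.*

*Proof.* The pairs $(\sigma,e)$ form an arbitrary ternary array, and they determine $b$ locally. So the capacity is $\log3$. Every symbol with the required $\sigma$ is safe, so $m=1$ is sufficient.

Fix any $m$. At the first cell of each row, the opponent may choose either value of $\sigma$. This selects between two complementary sequences $\sigma$ for the row. The opponent picks one with at most $N/2$ ones in $B$, which leaves at most $2^N2^{N/2}$ possibilities for $(\sigma,e)$ in that row of $B$.

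A play is determined by these values, together with $b$ in the first column and last row of $B$. Hence $W_{M,N}\le2^{3MN/2+M+N}$, and $\mathsf{ocap}\le3/2$. Now apply Theorem 3. ∎

## VIII. Radius and number of coins

Theorem 4 reaches a gap $\epsilon$ with radius $O(1/\epsilon)$ and $O(\epsilon^{-(q-1)/2})$ coins. Both orders are optimal under hypothesis (1). We do not claim that they are optimal for each individual constraint of Corollary 8.

**Theorem 10.** *There are finite-type constraints satisfying (1) with $\theta=\mathsf{cap}$, and constants $c>0$, as follows.*

1. *For one such constraint, every rule of radius $n$ has $\mathrm{lp}_{\min}\le\mathsf{cap}-c/n$.*
2. *For each $q\ge2$ there is such a constraint, with at most $q$ safe symbols per context, for which every rule with $k$ coins has $\mathrm{lp}_{\min}\le\mathsf{cap}-ck^{-2/(q-1)}$.*

*Proof of part 1.* A symbol consists of bits $g,\alpha,\beta$ and a number $e\in\{1,\dots,8\}$. The bit $g$ is constant along columns, and a column with $g=1$ is a *wall*.

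- Off the walls, $\alpha_{i,j}=\alpha_{i-1,j-1}$ and $\beta_{i,j}=\beta_{i-1,j+1}$, while $e$ is free.
- On a wall, $\alpha$ and $\beta$ are free. We require $e\le3$ if $\alpha_{i-1,j-1}=\beta_{i-1,j+1}$, and $e=1$ otherwise.

Thus a wall cell emits two bits, and it compares two bits emitted by the neighboring walls. The conditions refer only to the preceding row and can always be met, so they describe the safe symbols for $m=1$.

In the game, call a wall cell of $B$ *served* if both bits that it compares are emitted in $B$. The outer walls contain at most $2M$ cells. On any other wall, the number of unserved cells is at most the distance between its two neighboring walls. So at most $2M+2N$ wall cells are unserved.

For each served cell, the writer chooses the earlier bit uniformly and makes the later bit agree with probability $3/4$. All other choices are uniform. The two bits and the value $e$ of a served cell then have weight
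$$\tfrac12\cdot\tfrac34\cdot\tfrac13=\tfrac12\cdot\tfrac14\cdot1=\tfrac18$$
in either case. So every play has weight $8^{-MN}2^{\pm O(M+N)}$.

The upper estimate on the weights gives (1) with $\theta=3$, by Lemma 5. For fixed contents of $B^+\setminus B$ the weights sum to at most 1, so the lower estimate gives $\mathsf{cap}\le3$. Hence $\mathsf{cap}=3$.

Now take a rule with neighbor set $\Phi_n$. Let the boundary place walls at the multiples of $L=n+1$. To a wall cell $(i,j)$, assign
$$\alpha=\alpha_{i,j-L},\qquad Z=(A_{i,j+1},\dots,A_{i,j+n}),\qquad \beta=\beta_{i,j+L},\qquad e=e_{i+L,j}.$$
These groups cover all unforced data outside $O(M+N)$ cells. Let $\mathcal H$ denote the rows above row $i$. In the chain rule for $H(A)$, the group contributes at most
$$H(\alpha|\mathcal H)+H(Z|\alpha,\mathcal H)+H(\beta|\alpha,\mathcal H)+\Pr(\alpha=\beta)\log3 .$$
The coin for $\beta$ sees only $Z$ in its own row. So $\alpha\to Z\to\beta$ is a Markov chain given $\mathcal H$, and
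$$H(Z|\alpha,\mathcal H)\le3n-I(\alpha;\beta|\mathcal H).$$
The contribution is therefore at most $3n+\kappa$, where
$$\kappa=\max\{H(\alpha,\beta)+\Pr(\alpha=\beta)\log3-I(\alpha;\beta)\}$$
over all laws of two bits. The first two terms sum to at most 3. Equality holds only for the law $(3,1,1,3)/8$, and for that law $I>0$. By compactness, $\kappa<3$. Thus
$$\mathrm{lp}_{\min}\le R\le3-\frac{3-\kappa}{n+1}.\qquad∎$$

*Proof of part 2.* Let $\ell=2q-1$. For $g\in\{0,1\}^{q-1}$, define a vector $d_g$ by $d_g(\sigma)=1+g_\sigma$ for $\sigma<q$, with $d_g(q)\ge1$ chosen so that the entries sum to $\ell$. Define the $q\times q$ matrix
$$K_g(\sigma,\sigma')=d_g(\sigma)+\ell\cdot\mathbf 1[\sigma=\sigma'].$$
Its entries are positive integers, and its columns sum to $2\ell$.

Divide the columns of the array into groups of $L=1+\lceil\log2\ell\rceil$. Each symbol records its position in its group and a *type* $g_j$ of the group $j$. Both are constant along columns. In each row, group $j$ also holds a state $\sigma_j\in\{1,\dots,q\}$ in its first cell. Its other cells hold the binary digits of a non-negative integer smaller than $K_{g_j}(\sigma_{j-1},\sigma_j)$.

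For $m=2L$, every context has between 1 and $q$ safe symbols. By the column sums and positivity, $J$ consecutive groups in a row have $\Theta((2\ell)^J)$ fillings, whatever the types and the preceding state. So (1) holds with $\theta=\mathsf{cap}=\log(2\ell)/L$.

Given a rule with $k$ coins, enlarge its neighbor set to some $\Phi_{m'}$. Let the boundary choose the types independently and uniformly. This contributes only $O(N)$ to the entropy. Continue the sequence of types beyond the array, condition on it, and set
$$v_j=\frac1\ell\sum_{i\ge1}2^{-i}d_{g_{j+i}} .$$
This is a probability vector with entries at least $1/\ell$, and $K_{g_j}v_j=2\ell\,v_{j-1}$. Over the choice of types, its first $q-1$ entries are independent and uniform on $[1/\ell,2/\ell]$.

Consider the reference law on a row that draws $\sigma_j$ from
$$p_j(\sigma)=\frac{K_{g_j}(\sigma_{j-1},\sigma)\,v_j(\sigma)}{2\ell\,v_{j-1}(\sigma_{j-1})}$$
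and then draws the integer uniformly. By telescoping, it gives every filling of $J$ groups probability at least $(2\ell)^{-J}/\ell$.

Let $\mathcal C$ be the set of at most $k$ laws on states induced by the coins. The chain rule for relative entropy and Pinsker's inequality bound the entropy of $J$ consecutive interior groups in a row, given all earlier entries, by
$$J\log(2\ell)+\log\ell-\tfrac12\sum_j\mathbb E\,\operatorname{dist}(p_j,\mathcal C)^2,$$
where the distance is in the $\ell_1$ norm.

The vector $v_j$ is proportional to $p_j(\cdot)/K_{g_j}(\sigma_{j-1},\cdot)$. It is thus the image of $p_j$ under one of finitely many Lipschitz maps. If $\operatorname{dist}(p_j,\mathcal C)\le\delta$, then $v_j$ lies in one of $O(k)$ fixed balls of radius $O(\delta)$. This has probability $O(k\delta^{q-1})$, which is at most $1/2$ when $\delta$ is a small constant times $k^{-1/(q-1)}$. Hence
$$\mathrm{lp}_{\min}\le R\le\mathsf{cap}-\frac{\delta^2}{4L}.\qquad∎$$
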